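\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{No Way to Break the Tie: Revisiting Warmuth's Conjecture on the
One-Inclusion Graph Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-inclusion graph algorithm predicts labels from an orientation that
minimizes the maximum out-degree of a graph. Can this orientation always be chosen
so that the algorithm is an optimal PAC learner? Warmuth conjectured in 2004 that
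the algorithm is optimal. Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy showed
that a badly chosen orientation fails, which leaves open whether a well chosen one
succeeds.

We show that no choice succeeds. There is a single class of VC dimension at most
$15$ on which \emph{every} such algorithm, deterministic or randomized, has risk
$\Omega(1/(\delta n))$ with probability greater than $\delta$ after $n$ examples.
This holds for all $\delta$ from order $(\log n)/n$ up to a constant, and it
matches the upper bound from Markov's inequality. The optimal rate for the class is
$\log(1/\delta)/n$. When repeated examples are discarded before the graph is built,
we also obtain the tight bound $\Omega(d/(\delta n))$ in terms of the VC dimension
$d$.

The proof builds a class whose one-inclusion graphs compute a checksum of the
sample. The checksum determines the location of a densest subgraph, and every
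optimal orientation must direct the boundary edges of that subgraph inward.
\end{abstract}

\section{Introduction and Background}

Binary classification is the basic setting of statistical learning theory. A
\emph{class} $\cH$ is a family of subsets, called concepts, of a countable domain
$X$. Its \emph{traces} on a finite set $T$ are $\cH|_T=\{h\cap T:h\in\cH\}$. The VC
dimension of $\cH$ is the largest size of a set $T$ with $\cH|_T=2^T$.

\begin{problem}[Realizable PAC Learning]
We are given $n$ independent points from an unknown distribution $P$, labelled by
membership in an unknown target $f\in\cH$. Find a predictor whose \emph{risk}, the
probability of mislabelling a fresh point from $P$, is small with probability at
least $1-\delta$ over the sample.
\end{problem}

For VC dimension $d$, any concept consistent with the sample has risk
$O((d\log n+\log(1/\delta))/n)$ \cite{BEHW}. The optimal bound is
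\begin{equation}\label{eq:opt}
O\left(\frac{d+\log(1/\delta)}{n}\right).
\end{equation}
Hanneke \cite{Han} attained it, matching the lower bounds of \cite{BEHW,EHKV}, and
simpler optimal voting rules followed \cite{Lar,RZ}. An older candidate is based on
a graph problem.

\begin{problem}[Min-Max Orientation]\label{prob:orient}
Orient the edges of a given graph so that the largest out-degree is as small as
possible.
\end{problem}

The \emph{one-inclusion graph} $G_T$ has vertex set $\cH|_T$, and two traces are
adjacent when they differ in one point. Let $T$ consist of the training points and
the test point. If both labels of the test point are consistent with the sample,
the two candidates form an edge of $G_T$. The algorithm of Haussler, Littlestone
and Warmuth \cite{HLW} orients $G_T$ and predicts with the head of this edge. The
out-degree of a trace is then its number of leave-one-out mistakes. Solving
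Problem~\ref{prob:orient} thus gives the best worst-case leave-one-out error on
every set $T$, and this is the usual definition of the algorithm \cite{DS,BCDMY,DP}.

Out-degree $d$ is always achievable \cite{HLW}. If one such orientation is fixed
for each $T$, the expected risk is at most $d/(n+1)$, which is asymptotically
optimal including the constant \cite{LLS}. Markov's inequality then gives, with
probability at least $1-\delta$,
\begin{equation}\label{eq:markov}
\text{risk}\le \frac{d}{\delta(n+1)}.
\end{equation}

\paragraph{Motivation for this work.}
Warmuth \cite{War} conjectured that the algorithm in fact satisfies
\eqref{eq:opt}. Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy \cite{ACSZa}
refuted the statement that \emph{all} orientations of out-degree $O(d)$ do so. For
every class with arbitrarily large star sets, they used Varshamov--Tenengolts codes
\cite{VT} to design orientations for which \eqref{eq:markov} is tight.

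In their construction the orientation is chosen adversarially, and other choices
may work well. Their basic example is the class of sets with at most one element.
Directing all its edges toward the empty set solves Problem~\ref{prob:orient} and
gives the closure algorithm, which satisfies \eqref{eq:opt}; see \cite{Dar} and
\cite[Section~2]{ACSZa}. The following form of Warmuth's question therefore remains.

\begin{problem}[Optimal Tie-Breaking]\label{prob:main}
For every class of finite VC dimension, can one choose solutions of
Problem~\ref{prob:orient}, possibly at random, so that the one-inclusion graph
algorithm satisfies \eqref{eq:opt}?
\end{problem}

\paragraph{Canonical orientations.}
There are several natural candidates. One may draw an optimal orientation uniformly
at random, or maximize entropy subject to optimality, in the spirit of
\cite{ADDST}. One may also take a fractional orientation whose out-degree vector
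has minimum Euclidean norm. By Fujishige's theorem \cite{Fuj}, this choice
minimizes the largest out-degree as well. To our knowledge, none of these rules was
known either to satisfy or to violate \eqref{eq:opt} in general.

\paragraph{Our Contributions.}
We answer Problem~\ref{prob:main} in the negative.
\begin{enumerate}
\item \textbf{Every Tie-Breaking Rule Fails.} On one class of constant VC
dimension, \eqref{eq:markov} is tight for all optimal orientations at once
(Theorem~\ref{thm:main}). The target, the distribution and the bad samples do not
depend on the learner.
\item \textbf{Tight Dependence on the Dimension.} If repeated points are
discarded, as in \cite{ACSZa}, the factor $d$ in \eqref{eq:markov} is also
necessary (Theorem~\ref{thm:dim}).
\item \textbf{The Role of Exact Optimality.} Allowing out-degree $(1+\gamma)d$,
for any fixed $\gamma>0$, is enough to attain \eqref{eq:opt}
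(Proposition~\ref{prop:slack}). This complement is a short adaptation of
\cite{ACSZb}.
\end{enumerate}

\paragraph{Remark on Scope and Related Work.}
The closest work is \cite{ACSZa}. We take from it the idea of using a modular
checksum to concentrate mistakes on a few training samples. The new step is to make
the class compute the checksum, so that the mistakes are forced. Larsen, Pabbaraju
and Shetty \cite{LPS} prove a lower bound for uniformly random optimal orientations
when an adversary may add examples. Our samples are i.i.d. The positive results of
\cite{ACSZb} aggregate one-inclusion predictors trained on different prefixes of
the sample. All proofs are in the Appendix.

\section{Preliminaries and Main Results}

\begin{definition}[Orientations and Density]
A \emph{fractional orientation} of a finite graph $G$ assigns to each edge $uv$
numbers $p(u,v),p(v,u)\ge0$ with sum $1$. The out-degree of $u$ is
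$\sum_v p(u,v)$. Write $E(A)$ for the set of edges inside a vertex set $A$, and let
$\rho(G)=\max_{A\neq\emptyset}|E(A)|/|A|$.
\end{definition}

The least possible maximum out-degree is $\rho(G)$ for fractional orientations and
$\lceil\rho(G)\rceil$ for ordinary ones \cite{Hak,Cha}. We call a fractional
orientation \emph{min-max} if all its out-degrees are at most
$\lceil\rho(G)\rceil$. This includes the optimal orientations of both kinds.

\begin{definition}[Min-Max Learner]
Suppose the training points are distinct and form the set $S$, and let $x\notin S$.
If only one trace on $S\cup\{x\}$ is consistent with the labels, a \emph{min-max
learner} predicts with it. If there are two, say $u$ and $v$, it selects a min-max
orientation $p$ of $G_{S\cup\{x\}}$. It then predicts with $v$ with probability
$p(u,v)$, and with $u$ otherwise. The learner is \emph{set-based} if it follows
this rule on every sample, after discarding repetitions.
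\end{definition}

The selection of $p$ may depend on anything, including the order of the sample, the
test point, $P$ and $f$. The literature has two conventions for repeated points:
\cite{HLW} builds the graph on the sequence, and \cite{ACSZa} on the underlying
set. Min-max learners cover both. The risk of a randomized learner is averaged over
its own randomness.

\paragraph{Importance of Densest Subgraphs.}
However ties are broken, some edges have only one possible direction.

\begin{lemma}\label{lem:forced}
Let $p$ be a fractional orientation with all out-degrees at most $k$, and suppose
$|E(A)|=k|A|$. Then $p(u,v)=1$ for every edge $uv$ with $u\notin A$ and $v\in A$.
\end{lemma}

\paragraph{Discussion.}
Take the target $f=\emptyset$. Suppose that $\rho(G_{S\cup\{x\}})$ is an integer
and that some densest set contains $\{x\}$ but not $\emptyset$. By this standard
lemma, every min-max learner errs at $x$. We make this happen for many points $x$
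with the same $S$.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a class $\cH\ni\emptyset$ of VC dimension at
most $15$ with the following property. For all $n\ge2$ and
$C\ln n/n\le\delta\le1/120$, there is a finitely supported distribution $P$ such
that, with probability greater than $\delta$ over a sample of size $n$ labelled by
$f=\emptyset$, every min-max learner has
\[
\text{risk}\ \ge\ \frac{1}{1440\,\delta n}.
\]
\end{theorem}

At $\delta=C\ln n/n$ this risk is $\Omega(1/\log n)$, whereas the guarantee for an
arbitrary consistent concept is $O(\log n/n)$. The \emph{sample complexity} of a
learner is the least sample size from which on it has risk at most $\varepsilon$
with probability at least $1-\delta$, for all $P$ and $f$.

\begin{corollary}\label{cor:sc}
There is a constant $c_0>0$ such that, whenever $\delta\le1/120$ and
$\varepsilon\ln(1/\delta)\le c_0$, every min-max learner for $\cH$ has sample
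complexity at least $1/(1500\,\varepsilon\delta)$.
\end{corollary}

By \eqref{eq:opt}, $O(\log(1/\delta)/\varepsilon)$ examples suffice to learn $\cH$.
Taking products recovers the factor $d$ in \eqref{eq:markov}.

\begin{theorem}\label{thm:dim}
There is an absolute constant $C$ such that, for every $k\ge1$, some class of VC
dimension at most $15k$ has the following property. For all $n\ge2$ and
$Ck^2\ln n/n\le\delta\le1/200$, there are a distribution and a target such that,
with probability greater than $\delta$, every set-based min-max learner has risk at
least $k/(2400\,\delta n)$.
\end{theorem}

The situation changes when the out-degree may exceed $d$ by a constant factor.

\begin{proposition}\label{prop:slack}
For every class of VC dimension $d$, every $n$ and every $\gamma\in(0,1]$, there is
a randomized learner with the following two properties. On each $G_T$ with
$|T|=n+1$, it predicts from a fractional orientation of out-degree at most
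$(1+\gamma)d$. For all $P$, $f$ and $\delta$, with probability at least $1-\delta$
its risk is at most $8\bigl(d+\gamma^{-1}\ln(1/\delta)\bigr)/(n+1)$.
\end{proposition}

\section{Densest Subgraphs as Checksums}\label{sec:construction}

A connected graph with exactly one cycle has density $1$, and its product with a
$4$-cycle has density $2$. On a typical sample, our one-inclusion graph behaves
like such a product. The underlying network has $m$ branches leaving the target.
Exactly one of them leads to a cycle, and a checksum of the sample decides which.

Fix an integer $m\ge1$ and a residue $r\in\Z_m$, and put $B=8m$. We define a class
$\cH_{m,r}$ on a domain $X_{m,r}$.

\paragraph{The Domain.}
The domain is the disjoint union of three kinds of points.
\begin{itemize}
\item Three \emph{anchors} $a,b,c$.
\item For each $\tau\in\Z_m$, a linearly ordered \emph{leg} $L_\tau$. It consists
of a set $R_\tau$ of $100m$ points followed by a countably infinite set $W_\tau$.
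\item Seven \emph{axes} $Z_1,\dots,Z_7$. Each is a copy of the rationals in
$(0,B-1)$ that are not multiples of $1/3$.
\end{itemize}
The multiples of $1/3$ cut each axis into $3(B-1)$ pieces. These pieces and the
sets $W_\tau$ are the \emph{cells}, and there are fewer than $169m$ of them. For
$z\in[0,B-1]^7$ put
\[
\varphi(z)=\bigcup_{i=1}^7\{t\in Z_i: t\le z_i\}.
\]
Let $R=\bigcup_\tau R_\tau=\{y_1,\dots,y_N\}$, where $N=100m^2$. Give each
$y\in R_\tau$ the weight $\omega(y)=\tau$. The \emph{checksum} of a finite set $T$
is
\[
\sigma(T)=\sum_{y\in T\cap R}\omega(y)\in\Z_m .
\]

\paragraph{The Branching Programs.}
For $\tau\in\Z_m$, the digraph $D_\tau$ has vertices $(j,s)$ with $0\le j\le N$ and
$s\in\Z_m$. For $1\le j\le N$, two arcs leave $(j-1,s)$. One goes to
$(j,s+\omega(y_j))$ and is labelled ``$y_j$ present''. The other goes to $(j,s)$
and is labelled ``$y_j$ absent''. There is also one unlabelled loop, at
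$(N,r+\tau)$.

Thus $D_\tau$ has $M=200m^3+1$ arcs, and $2M\le B^3$. We draw it in a grid by the
standard two-layer routing.

\begin{lemma}\label{lem:draw}
The grid graph on $\{0,\dots,B-1\}^7$ has a subgraph $\Gamma_\tau$ obtained from
$D_\tau$ by forgetting directions, expanding each vertex into a path, and
subdividing the arcs. The path representing $(0,0)$ contains the grid point $0$.
\end{lemma}

We place the label of each labelled arc on one grid edge of its route. We regard
$\Gamma_\tau$ as a union of unit segments.

\paragraph{The Fibres.}
Each point $z\in\Gamma_\tau$ receives a family $F(z)$ of subsets of
$\{a,b,c\}\cup R$. By default $F(z)$ is the square $Q=2^{\{a,b\}}$. The only
exceptions are on the middle thirds of labelled edges. Parametrize such an edge by
$t\in[0,1]$, let $Q_y=\{s\cup\{c,y\}:s\in Q\}$, and define $F$ as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
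Label & $t\notin[1/3,2/3]$ & $t\in\{1/3,2/3\}$ & $1/3<t<2/3$\\
\midrule
$y$ present & $Q$ & $2^{\{a,b,y\}}$ & $2^{\{a,y\}}$\\
$y$ absent  & $Q$ & $Q\cup Q_y$ & $Q_y$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{The Class.}
The concepts of $\cH_{m,r}$ are the following sets, for all $\tau\in\Z_m$:
\begin{enumerate}
\item $I\cup s$, where $I$ is a possibly empty initial segment of $L_\tau$ and
$s\in Q$;
\item $(L_\tau\cup\varphi(z))\sd s$, where $z$ is a rational point of $\Gamma_\tau$
and $s\in F(z)$.
\end{enumerate}
Here $\sd$ denotes symmetric difference. Finally, $\cH$ is the union of all the
classes $\cH_{m,r}$, placed on disjoint domains. Each $\cH_{m,r}$ contains
$\emptyset$, so $\cH$ and $\cH_{m,r}$ have the same traces on subsets of $X_{m,r}$.

\begin{lemma}\label{lem:vc}
The class $\cH$ has VC dimension at most $15$.
\end{lemma}

Call a finite set $T\subseteq X_{m,r}$ \emph{complete} if it contains the three
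anchors and at least three points of every cell. The next theorem is the main
property of the construction.

\begin{theorem}\label{thm:structure}
Let $T$ be complete, let $\tau=\sigma(T)-r$, and let $x$ be the first point of
$T\cap L_\tau$. Then $G_T$ has an orientation with all out-degrees at most $2$.
Moreover, it has vertex sets $A$ and $A^+$ with
\[
|E(A)|=2|A|,\qquad |E(A^+)|=2|A^+|,\qquad
\{x\}\in A,\qquad \emptyset\in A^+\setminus A .
\]
In particular $\rho(G_T)=2$, and every min-max orientation has
$p(\emptyset,\{x\})=1$.
\end{theorem}

To see how this is used, let $S$ be a complete training set with $\sigma(S)=r$.
Suppose that $S$ misses $R_\tau$, and take $x\in R_\tau$. Adding $x$ changes the
checksum to $r+\tau$, and $x$ becomes the first point of its leg. The learner must
therefore err at $x$. If each $R_\tau$ has mass $1/n$, this gives risk of order
$m/n$ with probability of order $1/m$.

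\paragraph{Conclusion and Limitations.}
Minimizing the worst-case leave-one-out error on every sample is incompatible with
the optimal PAC bound. Our lower bounds use the fact that the out-degree is optimal
for the graph at hand. They do not cover learners that only keep it below $d$, or
below the largest density over all samples. Proposition~\ref{prop:slack} comes
within a factor $1+\gamma$ of the first of these bounds, and we leave the case
$\gamma=0$ open. Our class is built for the purpose. We do not know whether the
same failure occurs for halfspaces, nor the least VC dimension at which it occurs.

\appendix
\section{Proofs for the Construction}

\subsection{Proof of Lemma~\ref{lem:draw}}

Number the $2M$ arc ends $0,\dots,2M-1$ so that the ends at each vertex are
consecutive, starting with the vertex $(0,0)$. We first work in the box
$\{0,\dots,2M-1\}^2\times\{0,1\}$. Represent a vertex by the path through the
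points $(e,0,0)$, where $e$ runs over its ends. If arc $i\in\{1,\dots,M\}$ has ends
$e$ and $e'$, route it along the straight segments
\[
(e,0,0)\to(e,i,0)\to(e,i,1)\to(e',i,1)\to(e',i,0)\to(e',0,0).
\]
In the lower layer, different routes have different first coordinates. In the upper
layer, they have different second coordinates. Hence the routes are disjoint, and
they meet the vertex paths only at their ends.

The grid $\{0,\dots,B-1\}^3$ has a Hamiltonian path starting at $0$, and
$B^3\ge2M$. Map each of the first two coordinates of the box along this path. This
embeds the box as a subgraph of the grid of dimension $3+3+1$ and sends $0$ to $0$.
\qed

\subsection{Proof of Lemma~\ref{lem:vc}}

A shattered set is contained in a concept, and hence in a single domain $X_{m,r}$.
It contains at most three anchors. It contains at most one point of each axis,
because concepts meet an axis in initial segments. On $\bigcup_\tau L_\tau$, every
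concept is an initial segment of one leg with at most one point flipped. On any six
points such sets have at most $7\cdot7<2^6$ traces, so a shattered set has at most
five points in the legs. The total is at most $3+7+5=15$. \qed

\subsection{Proof of Theorem~\ref{thm:structure}}

Form a graph, the \emph{network}, from disjoint copies of all the $\Gamma_\nu$,
$\nu\in\Z_m$, and a new vertex $o$. Join $o$ to the point $0$ of each $\Gamma_\nu$
by an edge, which represents the leg $L_\nu$. To distinguish the network from
$G_T$, we call its vertices \emph{nodes} and its edges \emph{links}. A link is
\emph{closed} if it has a label that is false for $T$, and \emph{open} otherwise.

\paragraph{Step 1: the positions form a subdivision of the network.}
A \emph{position} is the trace on $T$ of an initial segment of a leg, or of a set
$L_\nu\cup\varphi(z)$ with $z\in\Gamma_\nu$. Two positions are adjacent if they
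differ in one point.

Fix $\nu$. The trace of $L_\nu\cup\varphi(z)$ is determined by the seven counts
$|T\cap Z_i\cap\varphi(z)|$, and the Hamming distance between two such traces is the
$\ell_1$ distance between their count vectors. Call a value of the $i$th count
\emph{principal} if it is attained at an integer $z_i$. Since $T$ is complete,
distinct principal values differ by at least $9$. Each grid edge thus becomes a
path, and every count vector has at most one non-principal entry.

If two count vectors are adjacent and differ in coordinate $i$, then one of them is
non-principal in that coordinate. That vector is interior to the path of an edge of
$\Gamma_\nu$ in direction $i$, and the other is its neighbour on this path. So the
positions of $\Gamma_\nu$ induce exactly a subdivision of $\Gamma_\nu$.

The legs are disjoint, so their positions induce $m$ paths that share only the
position $\emptyset$, which represents $o$. The path of $L_\nu$ ends at
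$T\cap L_\nu$, the position of $0\in\Gamma_\nu$. Every other position of
$\Gamma_\nu$ contains $T\cap L_\nu$ and a point of an axis. It can therefore be
adjacent to no leg position except $T\cap L_\nu$. Positions of $\Gamma_\nu$ and
$\Gamma_{\nu'}$ with $\nu\ne\nu'$ differ on all of $T\cap(W_\nu\cup W_{\nu'})$.
Hence the positions induce a subdivision of the network.

\paragraph{Step 2: the graph $G_T$.}
For a position $v$ of $\Gamma_\nu$, let $F_v$ consist of the sets $s\cap T$ with
$s\in F(z)$, over all rational $z\in\Gamma_\nu$ that give $v$. For a leg position
let $F_v=Q$. We call $F_v$ the \emph{slice} at $v$. The vertices of $G_T$ are the
sets $v\sd s$ with $s\in F_v$.

Consider two pairs $(v,s)$ and $(v',s')$. We have
\[
|(v\sd s)\sd(v'\sd s')|=|v\sd v'|+|s\sd s'|
\]
in each of two cases. The first is that $v,v'$ belong to the same $\Gamma_\nu$, for
then $v\sd v'$ lies in the axes and $s\sd s'$ avoids them. The second is that both
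slices equal $Q$, since positions contain no anchors.

In any other case, one position, say $v$, lies on the middle third of a labelled
link of some $\Gamma_\nu$, and $v'$ does not belong to $\Gamma_\nu$. Then $v\sd s$
contains at least three axis points and at least three points of $W_\nu$. The set
$v'\sd s'$ contains no axis point or no point of $W_\nu$. The two sets are therefore
at distance at least $3$, and so are $v$ and $v'$.

Consequently, distinct pairs give distinct vertices, and $G_T$ has only two kinds
of edges. An edge inside a slice joins $(v,s)$ to $(v,s')$ with $|s\sd s'|=1$. An
edge between slices joins $(v,s)$ to $(v',s)$, where $v$ and $v'$ are adjacent.

The slice at each node is the square $Q$. The \emph{tube} of a link consists of its
interior slices, the edges inside them, and the edges between its consecutive
slices, including those to the two end squares. The node squares and the tubes
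partition the edges of $G_T$.

\paragraph{Step 3: orienting one tube.}
Let a link have ends $u$ and $w$, in either order. We claim the following.
\begin{enumerate}
\item[(i)] If the link is open, its tube can be oriented so that each interior
vertex has out-degree exactly $2$, each vertex of the square at $u$ has out-degree
$1$, and each vertex of the square at $w$ has out-degree $0$.
\item[(ii)] If the link is closed, its tube can be oriented so that each interior
vertex has out-degree at most $2$, and all vertices of both end squares have
out-degree $0$.
\end{enumerate}
Number the slices $0,\dots,\ell$ from $u$ to $w$. On an unlabelled link all slices
equal $Q$. On a labelled link, let $i<j$ be the slices that contain the parameters
$1/3$ and $2/3$. By completeness, $i$, $j-i$ and $\ell-j$ are all at least $3$. The
slices before $i$ and after $j$ equal $Q$, and the others are as follows.
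\begin{center}
\begin{tabular}{lllcc}
\toprule
Label & Case & Link & Slices $i$ and $j$ & Slices between them\\
\midrule
$y$ present & $y\in T$    & open   & $2^{\{a,b,y\}}$ & $2^{\{a,y\}}$\\
$y$ absent  & $y\notin T$ & open   & $2^{\{a,b,c\}}$ & $\{s\cup\{c\}:s\in Q\}$\\
$y$ present & $y\notin T$ & closed & $Q$             & $2^{\{a\}}$\\
$y$ absent  & $y\in T$    & closed & $Q\cup Q_y$     & $Q_y$\\
\bottomrule
\end{tabular}
\end{center}

For (i), every slice is a square or a $3$-cube, and consecutive slices intersect in
a square. Direct all edges between slices toward $w$. In each interior slice,
orient cyclically the square whose vertices send these edges. If the slice is a
cube, also orient the opposite face cyclically, and direct the four remaining edges
from that face to the first square. Every interior vertex now has out-degree $2$.

For (ii), orient cyclically the copies of $Q$ in slices $1,\dots,i$ and
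$j,\dots,\ell-1$. Direct the edges between slices $0,\dots,i$ toward $u$, and those
between slices $j,\dots,\ell$ toward $w$. The vertices of these interior squares now
have out-degree $2$. It remains to orient the middle.

In the fourth row of the table, $Q$ and $Q_y$ are at distance $2$, because
$c,y\in T$. The copies of $Q_y$ therefore form a separate component of $G_T$.
Orient each copy cyclically, and direct the edges between copies toward $w$.

In the third row, the middle is a ladder with $j-i-1\ge2$ rungs. Let both vertices
of the first rung point to the preceding slice. Let the vertices of every other
rung point to the following slice. The first two rungs and the two edges between
them form a $4$-cycle, which we orient cyclically. Orient the other rungs
arbitrarily. All edges are now oriented, and each ladder vertex has out-degree at
most $2$.

\paragraph{Step 4: the open links.}
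Delete from $D_\nu$ the arcs whose labels are false for $T$. Every vertex $(j,s)$
with $j<N$ keeps exactly one outgoing arc. So each component is a tree directed
toward a single vertex $(N,s)$, together with the loop if $s=r+\nu$. The vertex
$(0,0)$ leads to $(N,\sigma(T))$. Its component therefore has a cycle if and only
if $\nu=\sigma(T)-r=\tau$.

The open part of $\Gamma_\nu$ arises from this graph by expanding vertices into
paths, subdividing arcs, and attaching pendant paths, which are the remains of the
deleted arcs. These operations preserve the number of cycles in each component. The
links at $o$ are bridges. Hence every component of the open network has at most one
cycle. The component of $o$ has exactly one, and it lies in $\Gamma_\tau$.

\paragraph{Step 5: the orientation and the dense sets.}
In each component of the open network, orient the cycle cyclically and direct all
other links toward it. If there is no cycle, direct all links toward one node. Each
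node then has at most one outgoing link. Orient every node square cyclically, the
tube of every open link by (i) in the chosen direction, and the tube of every
closed link by (ii). All out-degrees in $G_T$ are at most $2$.

Let $K$ consist of the cycle in the component of $o$ and the path from $o$ to this
cycle. The path begins with the link $L_\tau$. Let $A^+$ be the set of vertices in
the node squares and tubes of $K$. Every vertex of $A^+$ has out-degree exactly
$2$, and both of its out-neighbours lie in $A^+$. Hence $|E(A^+)|=2|A^+|$.

Let $A$ be $A^+$ without the square at $o$. No link of $K$ is directed into $o$, so
the same argument gives $|E(A)|=2|A|$. The vertex $\emptyset$ lies in the square at
$o$. The vertex $\{x\}$ lies in the next slice along $L_\tau$, so $\{x\}\in A$.

The orientation gives $\rho(G_T)\le2$, and $A$ gives $\rho(G_T)\ge2$. The last
assertion of the theorem follows from Lemma~\ref{lem:forced}. \qed

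\section{Proofs of the Main Results}

We will use the following elementary bound. If a random variable $U\in[0,1]$ has
mean at least $\mu$, and $t<\mu$, then
\begin{equation}\label{eq:rev}
\Pr[U\ge t]\ge\frac{\mu-t}{1-t}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:forced}}

Summing the out-degrees over $A$ gives
\[
k|A|\ \ge\ |E(A)|+\sum_{uv:\ v\in A,\ u\notin A}p(v,u).
\]
Since $|E(A)|=k|A|$, every term of the last sum is zero. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We use the class $\cH$ of Section~\ref{sec:construction}. Put
$m=\lfloor1/(120\delta)\rfloor$, so that
\[
\frac1{240\delta}\le m\le\frac{n}{120\,C\ln n}.
\]
We take $C$ large. The hypothesis on $\delta$ then forces $n$ to be large.

The domains $X_{m,r}$, $r\in\Z_m$, are copies of one another, so we may define $P$
first and choose $r$ afterward. Give each anchor mass $1/n$. Give each $R_\tau$
mass $1/n$, spread uniformly. Divide the remaining mass, which is at least $1/2$,
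equally among the cells, and spread the mass of each cell uniformly over $n^3$ of
its points.

Call a sample \emph{good} if its points are distinct, form a complete set, and miss
at least $m/6$ of the sets $R_\tau$. Each anchor occurs exactly once with
probability
\[
\frac{n(n-1)(n-2)}{n^3}\Bigl(1-\frac3n\Bigr)^{n-3}=e^{-3}+o(1).
\]
Condition on this event. The other $n-3$ points are independent, and their law is
$P$ restricted to the non-anchors and scaled by $n/(n-3)$. We make four estimates.
\begin{itemize}
\item Each $R_\tau$ is missed with probability $(1-\frac1{n-3})^{n-3}\ge1/3$. By
\eqref{eq:rev}, at least $m/6$ of them are missed with probability at least $1/5$.
\item Some point of $R$ is repeated with probability at most
$\binom{n-3}{2}\cdot100m^2\cdot(100m(n-3))^{-2}\le1/200$.
\item Some point of a cell is repeated with probability at most
$\binom n2n^{-3}\le1/n$.
\item The number of sample points in a given cell is binomial with mean at least
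$n/(338m)\ge(C/3)\ln n$. By the Chernoff bound, it is less than $3$ with
probability at most $n^{-2}$. There are at most $n$ cells, so this happens for some
cell with probability at most $1/n$.
\end{itemize}
The sample is therefore good with probability at least
\[
\bigl(e^{-3}+o(1)\bigr)\Bigl(\frac15-\frac1{200}-\frac2n\Bigr)>\frac1{120}.
\]
Choose $r$ so that, with probability greater than $1/(120m)\ge\delta$, the sample
$S$ is good and has $\sigma(S)=r$. Place $P$ on $X_{m,r}$.

Fix such a sample, a set $R_\tau$ that it misses, and a point $x\in R_\tau$. The
set $T=S\cup\{x\}$ is complete, its checksum is $r+\tau$, and $x$ is the first
point of $T\cap L_\tau$. The target is $\emptyset$, so the traces consistent with
the sample are $\emptyset$ and $\{x\}$. By Theorem~\ref{thm:structure}, every
min-max learner predicts with $\{x\}$ with probability one, and this is a mistake.
Such points $x$ have total mass at least $m/(6n)\ge1/(1440\,\delta n)$. \qed

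\subsection{Proof of Corollary~\ref{cor:sc}}

Let $n=\lfloor1/(1500\,\varepsilon\delta)\rfloor$. The hypotheses give
$\varepsilon\le c_0$. If $c_0$ is small enough, then $n\ge2$ and
\[
\delta n\ge\frac1{3000\,\varepsilon}
\ge C\Bigl(\ln\frac1\varepsilon+\ln\frac1\delta\Bigr)\ge C\ln n .
\]
By Theorem~\ref{thm:main}, at sample size $n$ the risk exceeds $\varepsilon$ with
probability greater than $\delta$. The sample complexity is thus at least $n+1$.
\qed

\subsection{Proof of Theorem~\ref{thm:dim}}

Take $k$ copies of $\cH$ on disjoint domains, and consider all unions of one
concept from each copy. This class has VC dimension at most $15k$. Its
one-inclusion graph is the Cartesian product of the one-inclusion graphs of the
copies. The target is again $\emptyset$.

Put $m=\lfloor k/(200\delta)\rfloor$. Then $m\ge k$, $m\ge k/(400\delta)$ and
$km\le n/(200\,C\ln n)$. In copy $i$ we use the domain $X_{m,r_i}$, where the
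residues $r_i$ are chosen below. In every copy, give each $R_\tau$ mass $1/n$,
spread uniformly. Divide the remaining mass equally among the anchors and three
points from each cell, over all copies. There are at most $510km$ such points, and
their total mass is at least $1/2$. For large $C$, all of them occur in the sample
with probability at least
\[
1-510km\,e^{-n/(1020km)}\ge1-1/n .
\]
In that case the sample is complete in every copy.

Call a copy \emph{sparse} if the sample misses at least $m/6$ of its sets $R_\tau$.
Since $(1-1/n)^n\ge1/3$, \eqref{eq:rev} shows that each copy is sparse with
probability at least $1/5$. By \eqref{eq:rev} again, at least $k/10$ copies are
sparse with probability at least $1/9$. So with probability greater than $1/10$,
all copies are complete and at least $k/10$ are sparse.

Now draw $r_1,\dots,r_k$ uniformly and independently. For any such sample, the
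probability that some sparse copy $i$ has checksum $r_i$ is at least
\[
1-(1-1/m)^{k/10}\ge\frac{k}{20m}.
\]
We can therefore fix the residues so that, with probability greater than
$k/(200m)\ge\delta$, all copies are complete and some sparse copy $i$ has checksum
$r_i$.

On this event, let $x$ lie in a missed set $R_\tau$ of copy $i$. Let $T$ consist of
$x$ and the distinct sample points, and apply Theorem~\ref{thm:structure} in each
copy. The product of the resulting orientations has out-degree at most $2k$. The
set $A_i\times\prod_{j\ne i}A_j^+$ has density exactly $2k$, because densities add
under Cartesian products. It contains $\{x\}$ but not $\emptyset$. Hence
$\rho(G_T)=2k$, and by Lemma~\ref{lem:forced} every set-based min-max learner errs
at $x$. The risk is at least $m/(6n)\ge k/(2400\,\delta n)$. \qed

\subsection{Proof of Proposition~\ref{prop:slack}}

We follow the forward and backward martingale argument of \cite{ACSZb}, with a
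shorter window and an average over orderings.

For each finite $T$, fix an orientation of $G_T$ with out-degree at most $d$
\cite{HLW}. Let $\mathcal A$ be the resulting predictor, which discards repetitions
and repeats the labels it has seen. It is symmetric, and it makes at most $d$
leave-one-out mistakes on any sequence labelled by a concept. Let $J$ be the set of
integers $j\le n$ with $j+1\ge(n+1)/(1+\gamma)$. Then $|J|\ge\gamma(n+1)/2$.

Our learner picks $j\in J$ uniformly, picks $j$ of the $n$ examples uniformly, and
runs $\mathcal A$ on them. If the whole sample determines the label of the test
point, it outputs that label instead. This can only remove mistakes.

Let $|T|=n+1$. The prediction probabilities define a fractional orientation of
$G_T$, and the out-degree of a trace is $n+1$ times its error probability at a
uniformly random left-out point. Given $j$, that point and the chosen examples form
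a uniform $(j+1)$-subset of $T$ with a uniform element left out. The out-degree is
thus at most $\max_{j\in J}(n+1)d/(j+1)\le(1+\gamma)d$.

For the risk, let $X_1,\dots,X_{n+1}$ be independent with law $P$. Let $q_j$ be the
risk of $\mathcal A$ trained on $X_1,\dots,X_j$, and let $\ell_j\in\{0,1\}$ be its
loss at $X_{j+1}$. All sums below are over $j\in J$. Since
$\E[e^{-\ell_j}\mid X_1,\dots,X_j]\le e^{-q_j/2}$, we have
\[
\E\exp\Bigl(\sum(q_j/2-\ell_j)\Bigr)\le1 .
\]
Next, condition on the multiset $\{X_1,\dots,X_{j+1}\}$ and on
$X_{j+2},\dots,X_{n+1}$. This determines $\ell_i$ for all $i>j$, and the
conditional mean of $\ell_j$ is at most $d/(j+1)\le2d/(n+1)$. Using
$e^{\ell_j}\le1+2\ell_j$ and removing the terms in increasing order of $j$, we get
\[
\E\exp\Bigl(\sum\ell_j\Bigr)\le\exp\Bigl(\frac{4d|J|}{n+1}\Bigr).
\]
By the Cauchy--Schwarz inequality, $\E\exp(\sum q_j/4)\le\exp(2d|J|/(n+1))$.

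The risk of our learner is at most the average of $|J|^{-1}\sum q_j$ over all
orderings of the sample. By Jensen's and Markov's inequalities, with probability at
least $1-\delta$ it is at most
\[
\frac{8d}{n+1}+\frac{4\ln(1/\delta)}{|J|}
\le\frac{8\bigl(d+\gamma^{-1}\ln(1/\delta)\bigr)}{n+1}.
\]
This proves the proposition. \qed

\end{document}
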